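\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tS}{\widetilde S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dG}{d\Gamma}

\title{Local inequivalence of the flavor and mass representations\\ in Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flavor and mass representations of mixed fields are known to be inequivalent in the infinite volume limit. We prove that for fermions they are disjoint in every open region of space, however small, for any number of flavors and any mass matrix. The flavor representations of a bounded region are then classified, and the answer is found to change at a light-cone threshold. Disjointness from the mass representation is shown to extend to every state of definite flavor. For bosons, by contrast, the mass and flavor representations are locally quasi-equivalent. The exact oscillation formula is finally recovered in a form valid in every representation.
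\end{abstract}

\section{Introduction}

Neutrinos are created and absorbed with a definite flavor, but they propagate with definite masses \cite{Pont}. In Quantum Field Theory (QFT) this mismatch raises a question which has no counterpart in Quantum Mechanics: on which Hilbert space do the flavor fields act?

Blasone and Vitiello \cite{BV95,BV03} found that the vacuum of the flavor fields is a condensate of pairs, which becomes orthogonal to the mass vacuum when the volume goes to infinity. The resulting unitary inequivalence was established for any number of generations by Hannabuss and Latimer \cite{HL00}, and the formalism was extended to bosons and to general spin \cite{BCRV,JM}. Flavor vacua built at different times are inequivalent as well; see the review \cite{SV}. The construction leads to exact oscillation formulas \cite{BHV}. It also contains arbitrary mass parameters \cite{FHY}, on which an objection to its physical relevance has been based \cite{Giunti}. The related inequivalence of Dirac fields with different masses was proved by Arai \cite{AraiD}.

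These results concern the algebra of the fields on the whole of space. In Ref.~\cite{BV03} the effect is ascribed to the infrared, and the mixing generator is taken to be unitary at finite volume, a view which persists in recent work \cite{BJS}. An experiment, however, occupies a bounded region, and globally inequivalent representations often cannot be told apart there. This happens for scalar vacua with different masses \cite{EF,CM}, and for the quasi-free Hadamard states of a given Dirac field \cite{DH}. To our knowledge the local question has not been answered for mixed fermions.

Here we answer it. The flavor and mass representations of fermions have no state in common in any open region. More generally, we determine when two flavor vacua define the same representation of a bounded region $\Omega$. A flavor vacuum is specified by the time $t$ at which it is built and by the difference $D$ between its mass term and the physical one. A region at time zero with diameter larger than $2|t|$ retains both $t$ and $D$, while a region with diameter smaller than $2|t|$ retains only $D^2$. Thus the inequivalence to the mass vacuum is always local, whereas the one between different times is local only above a light-cone threshold. We also show that no other choice of flavor states, Gaussian or not, can avoid the local inequivalence to the mass vacuum.

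Section \ref{setting} introduces the states and the criteria used to compare them. In Section \ref{local} we obtain the classification for Dirac fields and contrast it with the case of bosons. Section \ref{charges} deals with the flavor charges and with the oscillation formula, and Section \ref{neutral} with Majorana fields.

\section{Mixed fields in a bounded region}
\label{setting}

\subsection{Mass and flavor vacua}

We collect $N$ Dirac fields, in the flavor basis, into a column $\nu$ with $4N$ components, and put $\alpha_j=\gamma^0\gamma^j$. By a \emph{mass term} we mean a Hermitian $4N\times4N$ matrix which anticommutes with $\alpha_1,\alpha_2,\alpha_3$. Its square then commutes with them. An arbitrary complex mass matrix $M$ gives the mass term
$B=\frac12\gamma^0[M(1+\gamma^5)+M^\dagger(1-\gamma^5)]$, which is $\gamma^0M$ when $M$ is Hermitian. With $k=|\bk|$, the one-particle Hamiltonian, its modulus and the projector on the Dirac sea are
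\be\label{HWP}
H=\bal\cdot\bk+B,\qquad W=(k^2+B^2)^{1/2},\qquad P_B=\tfrac12\,(1-HW^{-1}).
\ee
We keep the physical mass term $B$ fixed and write $P=P_B$ and $\Pi=1-P$. The massless projectors are $P_0=\frac12(1-\hat\alpha)$ and $\Pi_0=\frac12(1+\hat\alpha)$, where $\hat\alpha=\bal\cdot\bk/k$.

The smeared fields at time zero, $a^\dagger(f)=\int d^3\bx\,\nu^\dagger(0,\bx)f(\bx)$ with $f\in L^2(\mathbb R^3,\mathbb C^{4N})$, obey $\{a(f),a^\dagger(g)\}=\langle f,g\rangle$. An operator $0\le S\le1$ defines a quasi-free state through Wick's theorem and
\be
\langle a^\dagger(f)a(g)\rangle_S=\langle g,Sf\rangle,\qquad \langle a(f)a(g)\rangle_S=0 .
\ee
We denote the corresponding cyclic representation by $\pi_S$. The mass vacuum is the state with $S=P$.

In the flavor vacuum $|0(t)\rangle$ of Refs.~\cite{BV95,BV03}, the flavor fields at time $t$ have the vacuum correlation functions of unmixed fields with masses $m_1,m_2,\dots$. In the generalization of Ref.~\cite{FHY} these masses are replaced by arbitrary parameters $\mu_e,\mu_\mu,\dots$. In either case the fields at time $t$ fill the Dirac sea of the mass term $B+D=\gamma^0\diag(\mu_\sigma)$. In terms of the fields at time zero, the flavor vacuum is therefore the quasi-free state with
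\be\label{StD}
S_{t,D}=e^{iHt}\,P_{B+D}\,e^{-iHt}.
\ee
This definition does not need the mixing generator. We allow $D$ to be any mass term, and write $\pi_{t,D}$ for the representation. The mass representation is the case $D=0$, with any $t$. For a flavor vacuum $D\neq0$ whenever there is mixing, i.e.\ whenever $B$ is not diagonal in flavor. For two flavors with mixing angle $\theta$ and the choice $\mu_e=m_1$, $\mu_\mu=m_2$, one finds
\be\label{D2flav}
D=(m_2-m_1)\sin\theta\;\gamma^0\begin{pmatrix}-\sin\theta&-\cos\theta\\-\cos\theta&\sin\theta\end{pmatrix},
\qquad D^2=(m_2-m_1)^2\sin^2\theta .
\ee

A first sign of an ultraviolet effect is already visible in this example. The overlap of the two vacua in a periodic box is $\prod_\bk(1-\sin^2\theta\,|V_\bk|^2)^2$, with $|V_\bk|^2\simeq(m_2-m_1)^2/4k^2$ at large $k$ \cite{BV03}. The sum of the $|V_\bk|^2$ diverges, so the overlap vanishes at finite volume unless the momenta are cut off. This remark does not settle the local question, since restricting two states to a subregion can remove their inequivalence. We will meet this phenomenon for flavor vacua built at different times.

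\subsection{Comparison of local representations}
\label{criteria}

For a nonempty open set $\Omega\subset\mathbb R^3$, let $\cA(\Omega)$ be the $C^*$-algebra generated by the $a(f)$ with $f$ vanishing outside $\Omega$. The \emph{normal states} of a representation are those given by density matrices on its Hilbert space. Two representations are \emph{quasi-equivalent on $\Omega$} if they have the same normal states on $\cA(\Omega)$. They are \emph{disjoint on $\Omega$} if they have none in common, or equivalently if no nonzero operator intertwines their restrictions to $\cA(\Omega)$ \cite{Haag}. Disjointness on $\Omega$ implies disjointness on every larger region, and in particular global inequivalence.

We write $1_\Omega$ for the projector on $\Omega$ and $S_\Omega=1_\Omega S1_\Omega$. The trace norm and the Hilbert--Schmidt (HS) norm are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\tr$ is the trace on the $4N$ matrix indices. Two published results will be used.

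The first is the theorem of Powers and St{\o}rmer \cite{PS}.\footnote{It refers to the cyclic representation of the state restricted to $\cA(\Omega)$, which is quasi-equivalent to the restriction of $\pi_S$. Indeed the space of $\pi_S$ is spanned by the vectors $Xb|0\rangle$, with $X\in\cA(\Omega)$ and $b$ a monomial in the fields outside $\Omega$, and $\|Xb|0\rangle\|\le\|b\|\,\|X|0\rangle\|$ because the state is even.} The representations $\pi_S$ and $\pi_T$ are quasi-equivalent on $\Omega$ if and only if
\be\label{PS}
(S_\Omega)^{1/2}-(T_\Omega)^{1/2}\quad\text{and}\quad((1-S)_\Omega)^{1/2}-((1-T)_\Omega)^{1/2}\quad\text{are HS}.
\ee
Since $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ for positive operators \cite{PS}, it is sufficient that $(S-T)_\Omega$ be of trace class. The second is the inequality of Araki and Yamagami \cite{AY} for the moduli $|X|=(X^\dagger X)^{1/2}$ of two bounded operators,
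\be\label{AY}
\big\|\,|X|-|Y|\,\big\|_2\le\sqrt2\,\|X-Y\|_2 .
\ee

For a matrix function $F(\bk)$ and a bounded $\Omega$ we have
$\|F1_\Omega\|_2^2=|\Omega|(2\pi)^{-3}\int d^3\bk\,\tr F^\dagger F$. Moreover $(S_\Omega)^{1/2}=|S^{1/2}1_\Omega|$. Eqs.~(\ref{PS}) and (\ref{AY}) thus give a first criterion.

\medskip\noindent
\textbf{(A)} \emph{If $S$ and $T$ are functions of $\bk$, and both $S^{1/2}-T^{1/2}$ and $(1-S)^{1/2}-(1-T)^{1/2}$ are square integrable, then $\pi_S$ and $\pi_T$ are quasi-equivalent on every bounded region.}
\medskip

Disjointness will be proved by the standard device of exhibiting observables which become sharp, with different values, in the two representations. Let $A=A_\Omega$ be self-adjoint and of trace class, with eigenvalues $\lambda_i$ and eigenvectors $e_i$. Then $\dG(A)=\sum_i\lambda_ia^\dagger(e_i)a(e_i)$ belongs to $\cA(\Omega)$, and $[\dG(A),a^\dagger(f)]=a^\dagger(Af)$. By Wick's theorem its mean and variance are
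\be\label{meanvar}
\langle\dG(A)\rangle_S=\Tr AS,\qquad v_S(A)=\Tr AS A(1-S)\le\|A\|_2^2 .
\ee
Suppose that a sequence of such operators satisfies
\be\label{seq}
\|A_n\|\to0,\qquad v_S(A_n)\to0,\qquad v_T(A_n)\to0,\qquad \Tr A_n(S-T)\to c\neq0 .
\ee
Put $X_n=\dG(A_n)-\Tr A_nT$. The commutator of $X_n$ with any polynomial in the fields tends to zero in norm. Hence $\pi_T(X_n)\to0$ and $\pi_S(X_n)\to c$ on the dense sets of vectors which these polynomials create from the two vacua. Now let $Y_n=u(X_n)\in\cA(\Omega)$, with $u(x)=\min(1,|x/c|)$. Since $u$ is bounded and Lipschitz, the spectral theorem gives $\pi_T(Y_n)\to0$ and $\pi_S(Y_n)\to1$ strongly. An intertwiner $J$ satisfies $J\pi_S(Y_n)=\pi_T(Y_n)J$, and so it vanishes.

Such a sequence exists whenever $(S-T)_\Omega$ is not HS. In that case take finite rank projectors $p_n$ increasing to $1_\Omega$, and put $Z_n=p_n(S-T)p_n$, so that $\|Z_n\|_2\to\infty$. The operators $A_n=Z_n/\|Z_n\|_2^2$ have $\|A_n\|_2\to0$ and $\Tr A_n(S-T)=1$. We have obtained a second criterion.

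\medskip\noindent
\textbf{(B)} \emph{If Eq.~(\ref{seq}) holds, and in particular if $(S-T)_\Omega$ is not HS, then $\pi_S$ and $\pi_T$ are disjoint on $\Omega$.}

\section{Local structure of the flavor vacuum}
\label{local}

\subsection{Fermion mixing}

In this subsection $\Omega$ is a bounded connected open set with diameter $d$. We compare $S=S_{t,D}$ with $S'=S_{t',D'}$. All the expansions in $1/k$ are taken at fixed time and are uniform in the direction of $\bk$.

\subsubsection{Large regions}
\label{large}

From $W=k+O(k^{-1})$ and $e^{iHt}=\cos Wt+iHW^{-1}\sin Wt$ we obtain
\be
P_B=P_0-\frac{B}{2k}+O(k^{-2}),\qquad e^{iHt}=e^{i\bal\cdot\bk\,t}+O(k^{-1}).
\ee
We insert this in $S=P+e^{iHt}(P_{B+D}-P)e^{-iHt}$. Since $D$ anticommutes with $\bal\cdot\bk$, it follows that
\be\label{expand}
S=P-\frac{e^{2i\bal\cdot\bk\,t}D}{2k}+O(k^{-2})
=P_0-\frac{B+e^{2i\bal\cdot\bk\,t}D}{2k}+\mathcal R(\bk).
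\ee
The remainder $\mathcal R$ is $O(k^{-2})$ at infinity and $O(k^{-1})$ at the origin, so it is square integrable. Let a check denote the inverse Fourier transform. The integral kernel of $S$ is $\check S(\bx-\by)$, with
\be\label{kernel}
\check S=\check P_0-\tfrac12K_0B-\tfrac12K_tD+\check{\mathcal R},\qquad
K_t(\bx)=\int\frac{d^3\bk}{(2\pi)^3}\,e^{i\bk\cdot\bx}\,\frac{e^{2i\bal\cdot\bk\,t}}{k}.
\ee
The last term of $\check S$ gives a square integrable kernel on $\Omega\times\Omega$.

To compute the distribution $K_t$ we write $e^{2i\bal\cdot\bk\,t}=\cos2kt+i\hat\alpha\sin2kt$ and perform the angular integrals. With $r=|\bx|\ne2|t|$, the result is
\be\label{Kt}
K_t(\bx)=\frac1{2\pi^2(r^2-4t^2)}+\bal\cdot\nabla\left[\frac1{4\pi^2r}\ln\left|\frac{r+2t}{r-2t}\right|\right].
\ee
In particular $K_0=1/(2\pi^2r^2)$. For $t\neq0$, $K_t$ is smooth away from the sphere $r=2|t|$, the origin included. Near that sphere
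\be\label{pole}
K_t(\bx)=\frac{1-\epsilon}{8\pi^2|t|\,(r-2|t|)}+O\big(\big|\ln|r-2|t||\big|\big),\qquad
\epsilon=\sgn(t)\,\frac{\bal\cdot\bx}{r}.
\ee

Suppose now that $D\ne0$ and $2|t|<d$, and let $(t',D')$ be any pair different from $(t,D)$. Up to a square integrable function, the kernel of $S-S'$ is $-\frac12(K_tD-K_{t'}D')$.

If $t=0$, this kernel has a singularity $1/r^2$ on the diagonal. Its coefficient is proportional to $D-D'$ for $t'=0$ and to $D$ for $t'\neq0$, and so it does not vanish.

If $t\ne0$, the connectedness of $\Omega$ ensures that it contains two points at distance exactly $2|t|$. Near such a pair of points the kernel has the pole (\ref{pole}), with matrix coefficient
\be
\begin{cases}
(1-\epsilon)D & \text{if } |t'|\ne|t|,\\
(1-\epsilon)(D-D') & \text{if } t'=t,\\
(1-\epsilon)D-(1+\epsilon)D' & \text{if } t'=-t.
\end{cases}
\ee
None of these vanishes. Indeed $\|(1\pm\epsilon)C\|_2^2=2\tr C^2$ for every mass term $C$, and the matrices $1\pm\epsilon$ have orthogonal ranges.

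In every case the kernel fails to be square integrable on $\Omega\times\Omega$. By criterion (B),
\be\label{reslarge}
D\ne0,\quad 2|t|<d,\quad (t',D')\neq(t,D)\quad\Longrightarrow\quad
\pi_{t,D}\text{ and }\pi_{t',D'}\text{ are disjoint on }\Omega .
\ee

\subsubsection{Small regions}
\label{small}

We turn to the case in which $D=0$ or $d<2|t|$. The singularity (\ref{pole}) is now absent from $\Omega\times\Omega$, and a finer analysis is needed. We introduce
\be
\tS=PSP+\Pi S\Pi .
\ee
This operator describes a mixed state with the same occupation numbers as the flavor vacuum, but without coherence between particles and antiparticles.

Let us first show that
\be\label{dephase}
(S-\tS)_\Omega\ \text{ is of trace class}.
\ee
For $D=0$ we have $S=\tS$, so we may assume $d<2|t|$. The difference $S-\tS$ is the sum of $\Pi SP$ and its adjoint. Since $H=W$ on the range of $\Pi$ and $H=-W$ on that of $P$,
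\be
\Pi SP=e^{2ikt}\,b(\bk),\qquad b=\Pi\,e^{i(W-k)t}\,P_{B+D}\,e^{i(W-k)t}\,P .
\ee
Along each ray, every factor in $b$ is a smooth function of $1/k\in[0,1]$, uniformly in the direction. The radial derivatives therefore obey $\|\partial_k^jb\|\le c_jk^{-j}$ for $k\geq1$.

We split the Fourier integral of $\Pi SP$ by a smooth radial cutoff. The part with $k\le2$ gives a smooth function of $\bx$. The remaining part, supported in $k\geq1$, has the phase $k(2t+\bk\cdot\bx/k)$, whose radial derivative is at least $2|t|-r$ in modulus. For $r<2|t|$ each integration by parts in $k$ gains a power $k^{-1}$, while each derivative in $\bx$ costs one power of $k$. The kernel of $S-\tS$ is thus smooth for $|\bx-\by|<2|t|$. Choose $\chi\in C_c^\infty$ equal to one on $\Omega$, with support of diameter less than $2|t|$. Then $\chi(S-\tS)\chi$ has a smooth kernel with compact support and is of trace class. This proves Eq.~(\ref{dephase}), and shows that $\pi_S$ and $\pi_{\tS}$ are quasi-equivalent on $\Omega$.

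Next we compute the square roots of $\tS$ and $1-\tS$. By Eq.~(\ref{expand}),
\be
S\Pi=-\frac{e^{2i\bal\cdot\bk\,t}D\,\Pi_0}{2k}+O(k^{-2}),\qquad
(1-S)P=\frac{e^{2i\bal\cdot\bk\,t}D\,P_0}{2k}+O(k^{-2}).
\ee
The unitary factor drops out of the moduli, and $D^2$ commutes with $\hat\alpha$. Applying Eq.~(\ref{AY}) to these finite matrices, we get
\be\label{moduli}
|S\Pi|=\frac{|D|\,\Pi_0}{2k}+O(k^{-2}),\qquad |(1-S)P|=\frac{|D|\,P_0}{2k}+O(k^{-2}).
\ee
As $S$ is a projector, $\Pi S\Pi=|S\Pi|^2$ and $PSP=P-|(1-S)P|^2$. The latter relation implies $(PSP)^{1/2}=P+O(k^{-2})$, and the same reasoning applies to $1-S$. Hence
\begin{align}
\tS^{1/2}&=P+\frac{|D|\,\Pi_0}{2k}+O(k^{-2}),\qquad
(1-\tS)^{1/2}=\Pi+\frac{|D|\,P_0}{2k}+O(k^{-2}),\label{roots}\\
\tS&=P+\frac{\hat\alpha\,D^2}{4k^2}+O(k^{-3}).\label{tilde}
\end{align}
The matrix $D^2/4k^2$ is the tail of the condensation density. For the choice (\ref{D2flav}) it is the tail of $\sin^2\theta\,|V_\bk|^2$.

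Assume now that $(t',D')$ also satisfies $D'=0$ or $d<2|t'|$. If $D'^2=D^2$, then $|D'|=|D|$. The square roots (\ref{roots}) for the two states then differ by bounded functions of order $k^{-2}$, which are square integrable. By criterion (A) and Eq.~(\ref{dephase}), $\pi_{t,D}$ and $\pi_{t',D'}$ are quasi-equivalent on $\Omega$.

There remains the case $\Delta\equiv D^2-D'^2\neq0$. Here $(S-S')_\Omega$ is HS by Eqs.~(\ref{dephase}) and (\ref{tilde}), so the sequence (\ref{seq}) has to be constructed by hand. We count the condensed particles which lie in $\Omega$ and in a high momentum shell. Fix a real $\eta\in C_c^\infty(\Omega)$ with $\int\eta^2=1$, and put
\be
A_\Lambda=\frac1\Lambda\,\eta F\eta,\qquad
F(\bk)=\begin{cases}\hat\alpha\,\Delta&\text{for }\Lambda\le k\le2\Lambda,\\0&\text{otherwise.}\end{cases}
\ee
This operator is self-adjoint, and $\|A_\Lambda\|=O(\Lambda^{-1})$. It is of trace class, being a product of two HS operators.

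Let $w(\bp)=(2\pi)^{-3}|\int d^3\bx\,e^{-i\bp\cdot\bx}\eta(\bx)|^2$, a rapidly decreasing probability density. For any bounded function $G(\bk)$, the momentum space kernels give
\begin{align}
\Tr(\eta F\eta\,G)&=\int d^3\bp\,w(\bp)\int\frac{d^3\bk}{(2\pi)^3}\,\tr F(\bk)G(\bk+\bp),\label{tr1}\\
\|G\eta F\|_2^2&=\int d^3\bp\,w(\bp)\int\frac{d^3\bk}{(2\pi)^3}\,\|G(\bk+\bp)F(\bk)\|_2^2,\label{tr2}\\
\|[\eta,G]F\|_2^2&=\int d^3\bp\,w(\bp)\int\frac{d^3\bk}{(2\pi)^3}\,\|(G(\bk+\bp)-G(\bk))F(\bk)\|_2^2.\label{tr3}
\end{align}
In each of these integrals the contribution of $|\bp|>\Lambda/2$ decreases faster than any power of $\Lambda$.

For the mean value we take $G=\tS-\tS'$. When $\bk$ is in the shell and $|\bp|\le\Lambda/2$, Eq.~(\ref{tilde}) gives
$G(\bk+\bp)=\hat\alpha(\bk)\Delta/4k^2+O((1+|\bp|)\Lambda^{-3})$. Eq.~(\ref{tr1}) then equals $\Lambda\tr\Delta^2/8\pi^2+O(1)$. By Eq.~(\ref{dephase}), replacing $\tS-\tS'$ with $S-S'$ changes it only by $O(1)$. Thus
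\be\label{mean}
\Tr A_\Lambda(S-S')=\frac{\tr\Delta^2}{8\pi^2}+O(\Lambda^{-1}).
\ee

For the variance we use $v_S(A)=\|(1-S)AS\|_2^2\le\|[A,S]\|_2^2$, valid because $S$ is a projector. Since $F$ commutes with $P_0$,
\be
[\eta F\eta,S]=[\eta,P_0]F\eta+\eta F[\eta,P_0]+[\eta F\eta,S-P_0].
\ee
We have $\|P_0(\bk+\bp)-P_0(\bk)\|\le|\bp|/k$, while $S-P_0$ is bounded and of order $k^{-1}$. The volume of the shell is $O(\Lambda^3)$. By Eqs.~(\ref{tr2}) and (\ref{tr3}), the squared HS norm of each term is therefore $O(\Lambda)$. The same holds for $S'$, so that
\be\label{var}
v_S(A_\Lambda)=O(\Lambda^{-1}),\qquad v_{S'}(A_\Lambda)=O(\Lambda^{-1}).
\ee
Eqs.~(\ref{mean}) and (\ref{var}) are the conditions (\ref{seq}), and the two representations are disjoint on $\Omega$.

\subsubsection{Classification of the flavor representations}
\label{class}

Let us associate to each vacuum the label
\be\label{label}
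I_\Omega(t,D)=\begin{cases}\text{the pair }(t,D)&\text{if }D\neq0\text{ and }d>2|t|,\\[1mm]
\text{the matrix }D^2&\text{if }D=0\text{ or }d<2|t|.\end{cases}
\ee
It is left undefined only when $D\ne0$ and $d=2|t|$. Labels of the two different kinds are never equal. Eq.~(\ref{reslarge}) and the results of \S\ref{small} combine into our main result.

\begin{quote}\em
Let $\Omega$ be a bounded connected open set on which both labels are defined. The representations $\pi_{t,D}$ and $\pi_{t',D'}$ are quasi-equivalent on $\Omega$ if $I_\Omega(t,D)=I_\Omega(t',D')$. Otherwise they are disjoint on $\Omega$.
\end{quote}

If $D^2\ne D'^2$, the two labels are defined and different on every sufficiently small ball. The representations are then disjoint on every nonempty open set, whatever $t$ and $t'$ are. Taking $D'=0$ we find:

\begin{quote}\em
For mixed Dirac fields, every flavor representation is disjoint from the mass representation on every nonempty open region.
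\end{quote}

The inequivalence of Refs.~\cite{BV95,BV03,HL00} is the special case $\Omega=\mathbb R^3$. No infinite volume limit is needed. In particular, no unitary operator on the mass Fock space performs the mixing transformation on the fields of even a small region, unless the transformation leaves $B$ unchanged.

Flavor vacua with the same $D\neq0$ and with $t\neq t'$ behave differently:
\be\label{cone}
\pi_{t,D}\text{ and }\pi_{t',D}\text{ are }
\begin{cases}\text{quasi-equivalent on }\Omega&\text{if }d<2\min(|t|,|t'|),\\
\text{disjoint on }\Omega&\text{if }d>2\min(|t|,|t'|).\end{cases}
\ee
For a ball, $d>2|t|$ means that its domain of dependence meets the hyperplane $x^0=t$. Physically, $\Omega$ can then contain both members of a fast pair emitted back to back at time $t$. The distance $2|t|$ is the horizon which Calabrese and Cardy found in the correlation functions after a quantum quench \cite{CC}. Eq.~(\ref{cone}) shows that here it separates different local representations.

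Finally we consider the mass parameters, for two flavors and a real mass matrix with entries $m_e$, $m_\mu$ and $m_{e\mu}\neq0$. With $\delta_\sigma=\mu_\sigma-m_\sigma$,
\be
D^2=\begin{pmatrix}\delta_e^2+m_{e\mu}^2&-m_{e\mu}(\delta_e+\delta_\mu)\\-m_{e\mu}(\delta_e+\delta_\mu)&\delta_\mu^2+m_{e\mu}^2\end{pmatrix}.
\ee
Two different choices have the same $D^2$ only if $\delta_e+\delta_\mu=0$ and $\delta'_\sigma=-\delta_\sigma$. Apart from this reflection, different values of the parameters of Ref.~\cite{FHY} give representations which are disjoint on every open region.

\subsection{Boson mixing}
\label{bosons}

For scalar fields the answer is the opposite one, and it follows directly from a theorem of Eckmann and Fr\"ohlich \cite{EF}, recalled in Ref.~\cite{CM}. This states that the vacua of a real free scalar field with two different masses are quasi-equivalent on the Weyl algebra of the time-zero fields and momenta in any ball of $\mathbb R^3$.

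Consider $N$ real or complex scalar fields with a positive definite matrix of squared masses. In the basis which diagonalizes this matrix, the vacuum is a finite product of vacua of real fields. It is therefore quasi-equivalent, on any ball, to the vacuum in which all the fields have one common mass $m>0$. The latter does not depend on the basis, and a change of basis maps each local algebra onto itself. So the vacua of any two positive definite mass matrices are quasi-equivalent on every ball.

It follows that a flavor vacuum with parameters $\mu_\sigma>0$, built at time $t$, is quasi-equivalent to the stationary mass vacuum on every ball at time $t$. By the finite speed of propagation, the algebra of a bounded region at time zero is contained in that of a ball at time $t$. Thus \emph{for bosons the mass representation and all the flavor representations are quasi-equivalent on every bounded region}.

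The infrared interpretation of Ref.~\cite{BV03} is hence correct for bosons; see also Ref.~\cite{AraiB} for scalar fields in a box. The difference lies in the condensation density, which decreases as $k^{-4}$ for bosons and only as $k^{-2}$ for fermions.

\section{Flavor charges and oscillations}
\label{charges}

One may ask whether the local inequivalence is an accident of the particular vacua (\ref{StD}). We now show that it is forced by the requirement of definite flavor alone.

\subsection{States of definite flavor}
\label{definite}

Let $q$ be a Hermitian matrix commuting with the $\alpha_j$. The main example is the projector $q_\sigma$ on the flavor $\sigma$. The formal charge $\int d^3\bx\,\nu^\dagger q\,\nu$ at time zero generates the automorphisms
\be
\tau_\lambda\big(a^\dagger(f)\big)=a^\dagger(e^{i\lambda q}f),\qquad\lambda\in\mathbb R,
\ee
which map each $\cA(\Omega)$ onto itself. We say that a representation $\pi$ \emph{carries $q$ on $\Omega$} if for every $\lambda$ there is a unitary $U_\lambda$ such that
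\be
U_\lambda\,\pi(X)\,U_\lambda^\dagger=\pi(\tau_\lambda X)\qquad\text{for all }X\in\cA(\Omega).
\ee
This is weaker than the existence of the charge as a self-adjoint generator. It holds for the cyclic representation of any state of $\cA(\Omega)$ which is invariant under $\tau_\lambda$, and the Hilbert space of such a representation is separable. The invariant states include all the eigenstates of the charge, in whatever representation it may be defined, and their mixtures.

Take $S=S_{t,D}$. The representation $\pi_S\circ\tau_\lambda$ is the quasi-free one with $S^\lambda=e^{-i\lambda q}Se^{i\lambda q}$. By Eqs.~(\ref{kernel}) and (\ref{Kt}), the kernel of $S^\lambda$ near the diagonal is, up to a square integrable function,
\be\label{Bstar}
\check P_0-\frac{e^{-i\lambda q}B_*e^{i\lambda q}}{4\pi^2r^2},\qquad
B_*=\begin{cases}B+D&\text{if }t=0,\\B&\text{if }t\ne0.\end{cases}
\ee
Assume that $[q,B_*]\ne0$. The numerator in Eq.~(\ref{Bstar}) is then an injective function of $\lambda$ on some interval. By criterion (B), the representations $\pi_{S^\lambda}$ with $\lambda$ in this interval are mutually disjoint on every open region.

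Now let $\pi$ carry $q$ on $\Omega$, and suppose that it is not disjoint from $\pi_S$ there. The polar decomposition of an intertwiner gives a nonzero invariant subspace $\mathcal K$ on which $\pi$ is equivalent to a subrepresentation of $\pi_S$. On $U_\lambda^\dagger\mathcal K$, $\pi$ is then equivalent to a subrepresentation of $\pi_{S^\lambda}$. For different $\lambda$ in our interval these subspaces are orthogonal, since the projection of one onto another is an intertwiner. A separable space cannot contain uncountably many of them. We conclude:

\begin{quote}\em
Let $\Omega$ be a nonempty open set and $[q,B_*]\neq0$. Every representation on a separable Hilbert space which carries $q$ on $\Omega$ is disjoint from $\pi_{t,D}$ on $\Omega$.
\end{quote}

For $D=0$ and a mixed flavor, $[q_\sigma,B]\ne0$, this says that \emph{no state of definite flavor agrees, on any open region, with a density matrix of the mass Fock space}. The state need not be quasi-free, pure or homogeneous. This is a local counterpart of the classical obstructions to defining a global charge which does not annihilate the vacuum \cite{FP,Coleman}. It does not follow from them, since by \S\ref{bosons} it is false for bosons.

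For $t\neq0$ we have again $B_*=B$. After a time translation, this means that the flavor representation built at time $t$ carries the charge $Q_\sigma(s)$ of a mixed flavor only for $s=t$, even locally.

One may also take $q=\frac12(1-\gamma^5)q_\sigma$, the left-handed charge relevant to the charged currents. It commutes with $\gamma^0\diag(\mu_e,\mu_\mu,\dots)$ only if $\mu_\sigma=0$. A flavor representation therefore carries this charge, at its own time, exactly when $\mu_\sigma=0$.

\subsection{Finite resolution}

The effect can be seen with momenta of finite size. Let $q$ be a projector and
\be
C=qB(1-q)+(1-q)Bq\neq0 .
\ee
Take $\eta$ as in \S\ref{small}, and let now $F=-C/k$ in the shell $\Lambda\le k\le2\Lambda$ and $F=0$ elsewhere. The observable $X=\dG(\eta F\eta)$ changes sign under $\tau_\pi$. In every state of definite flavor it is therefore positive with probability at most $\frac12$.

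In the mass vacuum we use Eq.~(\ref{tr1}) with $G=P$. Since $C$ is a mass term, $\tr C=\tr(C\alpha_jW^{-1})=0$, and moreover $\tr CB=\tr C^2$. Together with Eq.~(\ref{meanvar}) this gives
\be
\langle X\rangle_P=\frac{\Lambda\tr C^2}{4\pi^2}+O(1),\qquad
v_P(\eta F\eta)\le\frac{\Lambda\tr C^2}{2\pi^2V},\qquad V\equiv\frac1{\max\eta^2}.
\ee
Here $V$ is the effective volume of the probe. Chebyshev's inequality yields
\be\label{cheb}
\mathrm{Prob}(X\le0)\le\frac{8\pi^2}{V\Lambda\tr C^2}\,\big(1+O(\Lambda^{-1})\big).
\ee
For two flavors $\tr C^2=8m_{e\mu}^2$, and the leading factor is $\pi^2/(V\Lambda m_{e\mu}^2)$. A single local observable thus gives an almost certain outcome in the mass vacuum, and gives that outcome at most half of the time in any state of definite flavor.

\subsection{Neutrino oscillations}

The oscillation formula of Refs.~\cite{BHV,BV03} is written as the expectation value of $Q_\mu(t)$ in the flavor representation of time zero. By \S\ref{definite}, this charge does not exist there as a generator. The formula nevertheless has a precise meaning, as the following elementary argument shows.

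Let $\|f\|=1$. In an arbitrary representation choose a unit vector $|\psi\rangle$ with $a(f)|\psi\rangle=0$. Such vectors always exist, as $a(f)\neq0$ and $a(f)^2=0$. Put $|\psi_f\rangle=a^\dagger(f)|\psi\rangle$. From $[\dG(A),a^\dagger(f)]=a^\dagger(Af)$ and the anticommutation relations we get, for $A$ of trace class,
\be
\langle\psi_f|\dG(A)|\psi_f\rangle-\langle\psi|\dG(A)|\psi\rangle=\langle f,Af\rangle .
\ee
Let $A$ tend weakly to $e^{iHt}1_\Omega q_\sigma e^{-iHt}$. The excess of flavor $\sigma$ in $\Omega$ at time $t$, due to the filling of the mode $f$, tends to
\be\label{excess}
\mathcal Q_\sigma(\Omega,t)=\int_\Omega d^3\bx\;\big|q_\sigma(e^{-iHt}f)(\bx)\big|^2 .
\ee
The limit depends neither on the regularization, nor on $|\psi\rangle$, nor on the representation.

For two flavors, let $f$ have only an electron component, equal in momentum space to $g(\bk)u^r_{\bk,1}$ with $\int d^3\bk\,|g|^2=1$. Here $u^r_{\bk,1}$ is a positive energy spinor of mass $m_1$. Its positive and negative energy parts for the mass $m_2$ have norms $|U_\bk|$ and $|V_\bk|$. The muon component of $e^{-iHt}f$ is $\sin\theta\cos\theta\,(e^{-iH_2t}-e^{-iH_1t})\,g\,u^r_{\bk,1}$, where $H_i$ is the Dirac Hamiltonian of mass $m_i$. With $\omega_i=(k^2+m_i^2)^{1/2}$ we obtain
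\be
\mathcal Q_\mu(\mathbb R^3,t)=\sin^22\theta\int d^3\bk\,|g|^2\left[|U_\bk|^2\sin^2\frac{(\omega_2-\omega_1)t}2+|V_\bk|^2\sin^2\frac{(\omega_2+\omega_1)t}2\right].
\ee
This is the formula of Ref.~\cite{BHV}, averaged over the wave packet. The right-hand side of Eq.~(\ref{excess}) is the first-quantized probability of Refs.~\cite{BdL,Nishi}, and the subtraction of the background was used for quasi-free states in Ref.~\cite{HL03}. The relevant point here is that the same formula holds in representations which are locally disjoint, including the mass Fock space. The corrections to the Pontecorvo formula depend on which mode is filled, and not on the representation.

\section{Mixing of neutral fermions}
\label{neutral}

The results of \S\ref{class} and \S\ref{definite} also hold for Majorana fields. In a Majorana basis the $\alpha_j$ are real, the field $\nu$ is Hermitian, and the mass terms $B$ and $D$ are purely imaginary. Let a bar denote complex conjugation in position space. Quasi-free states now correspond to operators with $\bar S=1-S$. Since $\bar H=-H$, both $S_{t,D}$ and $\tS$ obey this condition.

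Araki's theorem \cite{Araki} states that two such states give quasi-equivalent representations if and only if the difference of the square roots of their covariances is HS. This is again Eq.~(\ref{PS}), whose two conditions are now complex conjugates of each other. Criterion (A) is therefore unchanged.

In criterion (B) one replaces $\dG(A)$ by $\frac12\int d^3\bx\;\nu\cdot A\nu$, with $\bar A=-A$. The commutator with the field is the same as before, while the mean and the variance in Eq.~(\ref{meanvar}) are halved. The operators $Z_n$ are imaginary if the projectors $p_n$ are chosen real. The operators $A_\Lambda$ are imaginary because $\Delta$ is real and $\hat\alpha$ is odd in $\bk$.

All the remaining estimates involve only one-particle operators and need no change. In \S\ref{definite} one takes $q$ imaginary, for example $q=\gamma^5q_\sigma$. A Dirac field is a pair of Majorana fields, so models with both kinds of mass terms are covered as well.

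\section{Summary}

We have shown that for mixed fermions the inequivalence of the flavor and mass representations is a local property. It holds in every open region, for any number of flavors, any mass matrix and any choice of the auxiliary masses, and it extends to every state of definite flavor. For bosons it disappears in every bounded region.

The flavor representations of a bounded region have been classified by the label (\ref{label}). Above the light-cone threshold the region determines both the time at which the vacuum was built and its mass term. Below the threshold it determines only the tail $D^2$ of the condensation density. The exact oscillation formula, understood as the excess of charge due to one filled mode, is the same in all these representations.

We have not decided the borderline diameter $d=2|t|$ in the comparison of two flavor vacua with the same $D^2$. This does not affect the comparison with the mass vacuum. Our analysis concerns free fields without a momentum cutoff, with Eq.~(\ref{cheb}) describing what remains at finite resolution. Its extension to interacting fields is open.

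\begin{thebibliography}{99}

\bibitem{Pont} S.~M.~Bilenky and B.~Pontecorvo, Phys.\ Rep.\ {\bf 41} (1978) 225.

\bibitem{BV95} M.~Blasone and G.~Vitiello, Annals Phys.\ {\bf 244} (1995) 283.

\bibitem{BV03} M.~Blasone and G.~Vitiello, {\it Quantum Field Theory of particle mixing and oscillations}, hep-ph/0309202.

\bibitem{HL00} K.~C.~Hannabuss and D.~C.~Latimer, J.\ Phys.\ A {\bf 33} (2000) 1369.

\bibitem{BCRV} M.~Blasone, A.~Capolupo, O.~Romei and G.~Vitiello, Phys.\ Rev.\ D {\bf 63} (2001) 125015.

\bibitem{JM} C.~R.~Ji and Y.~Mishchenko, Phys.\ Rev.\ D {\bf 65} (2002) 096015.

\bibitem{SV} L.~Smaldone and G.~Vitiello, {\it Neutrino mixing and oscillations in quantum field theory: a comprehensive introduction}, arXiv:2111.11809.

\bibitem{BHV} M.~Blasone, P.~A.~Henning and G.~Vitiello, Phys.\ Lett.\ B {\bf 451} (1999) 140.

\bibitem{FHY} K.~Fujii, C.~Habe and T.~Yabuki, Phys.\ Rev.\ D {\bf 59} (1999) 113003.

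\bibitem{Giunti} C.~Giunti, Eur.\ Phys.\ J.\ C {\bf 39} (2005) 377.

\bibitem{AraiD} A.~Arai, {\it Inequivalence of quantum Dirac fields of different masses and general structures behind}, Hokkaido University Preprint Series in Mathematics 1086 (2015).

\bibitem{BJS} M.~Blasone, P.~Jizba and L.~Smaldone, {\it Quantum field theory of massive chiral fields}, arXiv:2605.29646.

\bibitem{EF} J.-P.~Eckmann and J.~Fr\"ohlich, Ann.\ Inst.\ H.\ Poincar\'e A {\bf 20} (1974) 201.

\bibitem{CM} R.~Conti and G.~Morsella, {\it Quasi-free isomorphisms of second quantization algebras and modular theory}, arXiv:2305.07606.

\bibitem{DH} C.~D'Antoni and S.~Hollands, {\it Nuclearity, local quasiequivalence and split property for Dirac quantum fields in curved spacetime}, math-ph/0106028.

\bibitem{Haag} R.~Haag, {\it Local Quantum Physics}, 2nd ed.\ (Springer, Berlin, 1996).

\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, Commun.\ Math.\ Phys.\ {\bf 16} (1970) 1.

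\bibitem{AY} H.~Araki and S.~Yamagami, Commun.\ Math.\ Phys.\ {\bf 81} (1981) 89.

\bibitem{CC} P.~Calabrese and J.~Cardy, Phys.\ Rev.\ Lett.\ {\bf 96} (2006) 136801.

\bibitem{AraiB} A.~Arai, Rev.\ Math.\ Phys.\ {\bf 28} (2016) 1650007.

\bibitem{FP} E.~Fabri and L.~E.~Picasso, Phys.\ Rev.\ Lett.\ {\bf 16} (1966) 408.

\bibitem{Coleman} S.~Coleman, J.\ Math.\ Phys.\ {\bf 7} (1966) 787.

\bibitem{BdL} A.~E.~Bernardini and S.~De~Leo, Eur.\ Phys.\ J.\ C {\bf 37} (2004) 471.

\bibitem{Nishi} C.~C.~Nishi, {\it First quantized approaches to neutrino oscillations and second quantization}, hep-ph/0506109.

\bibitem{HL03} K.~C.~Hannabuss and D.~C.~Latimer, J.\ Phys.\ A {\bf 36} (2003) L69.

\bibitem{Araki} H.~Araki, Publ.\ RIMS Kyoto Univ.\ {\bf 6} (1970/71) 385.

\end{thebibliography}
\end{document}
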